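# Hermitian Yang–Mills connections on modifications: arbitrary semistable bundles and sharp convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We pull back an arbitrary semistable vector bundle along an arbitrary modification of compact Kähler manifolds. We decide when the pullback carries Hermitian Yang–Mills connections for Kähler metrics that degenerate to the base metric. We then prove that these connections converge, with an explicit rate, to the connection of the graded sheaf, which need not be locally free. For blow-ups of submanifolds of any codimension $r\ge2$, we determine exactly the Sobolev norms in which convergence holds across the exceptional divisor.

## 1. Introduction

### 1.1 Setting

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$. Let $\pi:\widetilde X\to X$ be a modification, with $\widetilde X$ a compact Kähler manifold. It is an isomorphism outside an analytic set $Z\subset X$ of codimension at least two. We allow $\pi=\mathrm{id}$ and $Z=\emptyset$. We write $\widetilde\Omega=\pi^{-1}(\Omega)$, and omit $\pi^*$ on forms, metrics and connections.

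Fix a closed real $(1,1)$-form $\lambda$ on $\widetilde X$ such that
$$\omega_\varepsilon=\omega+\varepsilon\lambda$$
is Kähler for $0<\varepsilon\le\varepsilon_1$, and put $\eta=\omega_{\varepsilon_1}$. In the *smooth blow-up case*, $Z$ is a submanifold of pure codimension $r\ge2$, $\pi$ is its blow-up with exceptional divisor $D$, and $[\lambda]=-[D]$.

Let $E$ be an $\omega$-semistable bundle and $\widetilde E=\pi^*E$. Semistability is necessary for $\widetilde E$ to admit Hermite–Einstein (HE) metrics, equivalently Hermitian Yang–Mills (HYM) connections, for arbitrarily small $\varepsilon$. Fix a Jordan–Hölder filtration by saturated subsheaves,
$$0=\mathcal F_0\subset\dots\subset\mathcal F_\ell=E,\qquad G_i=\mathcal F_i/\mathcal F_{i-1},\qquad G=\bigoplus G_i .$$
Let $\Sigma$ be the set where $G$ is not locally free, that is, where some $\mathcal F_i$ is not a subbundle. It has codimension at least two. By Bando–Siu [BS], $G|_{X\setminus\Sigma}$ has an HE metric $H=\bigoplus H_i$ with $L^2$ curvature. Let $A$ be its Chern connection.

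### 1.2 Previous results

Buchdahl [Bu] treated blow-ups of surfaces, proving subsequential convergence away from the exceptional divisor and finitely many points. Dervan–Sektnan [DS] treated blow-ups of points for bundles that already carry an HYM connection. Napame–Tipler [NT] gave a stability criterion in the toric case.

For centres of positive dimension, the best analytic result I know is that of Clarke–Tipler [CT1]. They work in the smooth blow-up case and assume that:

- $r\ge3$;
- $G$ is locally free;
- the $G_i$ are pairwise non-isomorphic;
- the Jordan–Hölder filtration is unique.

They give a numerical criterion for existence, and assert convergence to $\pi^*A$ in every Sobolev norm.

More is known when the Kähler metrics do not degenerate. Extending [CT2], Delloque [De] proved smooth convergence at a square-root rate when $G$ is locally free. Klemyatin [Kl] allowed arbitrary $G$. His main theorem identifies the subsequential Uhlenbeck limit and the bubbling set with its multiplicities, without a rate. Both results require uniformly equivalent base metrics, so they do not apply to blow-ups.

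### 1.3 New results

We remove all four hypotheses of [CT1] and allow any modification.

For a saturated subsheaf $0\neq\mathcal F\subsetneq E$, let $\widetilde{\mathcal F}\subset\widetilde E$ be the saturated subsheaf equal to $\mathcal F$ over $X\setminus Z$. Define the polynomial
$$d_{\mathcal F}(\varepsilon)=\mu_{\omega_\varepsilon}(\widetilde E)-\mu_{\omega_\varepsilon}(\widetilde{\mathcal F}).$$
Write $d\succ0$ if the lowest nonzero coefficient of $d$ is positive. Let $\mathfrak S$ be the set of these subsheaves with $\mu_\omega(\mathcal F)=\mu_\omega(E)$.

**Theorem A.** *The set $\{d_{\mathcal F}:\mathcal F\in\mathfrak S\}$ is finite. There is $\varepsilon_0>0$ such that, for each $0<\varepsilon<\varepsilon_0$, the bundle $\widetilde E$ is $\omega_\varepsilon$-stable if and only if $d_{\mathcal F}\succ0$ for all $\mathcal F\in\mathfrak S$. It admits an $\omega_\varepsilon$-HE metric if and only if*

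$(*)$ *for each $\mathcal F\in\mathfrak S$, either $d_{\mathcal F}\succ0$, or $d_{\mathcal F}\equiv0$ and $\mathcal F$ is a direct summand of $E$.*

Assume $(*)$, and let $h_\varepsilon$ be any $\omega_\varepsilon$-HE metrics on $\widetilde E$. Over $\pi^{-1}(X\setminus\Sigma)$, orthogonal splitting of the filtration identifies $(\widetilde E,h_\varepsilon)$ with $\bigoplus(\pi^*G_i,h_{\varepsilon,i})$, where $h_{\varepsilon,i}$ is the induced metric. Composing with $\bigoplus(H_i^{-1}h_{\varepsilon,i})^{1/2}$ gives an isometry onto $(\pi^*G,H)$. Let $A_\varepsilon$ be the Chern connection of $h_\varepsilon$ in this *canonical gauge*. Put
$$\delta_\varepsilon=\sum_{0<i<\ell}d_{\mathcal F_i}(\varepsilon),\qquad \phi_\varepsilon=\varepsilon\operatorname{tr}_{\omega_\varepsilon}\eta,\qquad \tau_\varepsilon=\|\phi_\varepsilon\|_{L^2(\widetilde X,\omega_\varepsilon)} .$$

**Theorem B.** *Assume $(*)$. As $\varepsilon\to0$, the following hold.*

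1. *For every compact $K\subset X\setminus(Z\cup\Sigma)$ and every $k$,*
$$\|A_\varepsilon-A\|_{C^k(K)}=O(\tau_\varepsilon+\sqrt{\delta_\varepsilon})=O(\sqrt\varepsilon).$$
2. *On every neighbourhood of a point of $\Sigma\setminus Z$, we have $\sup|F_{h_\varepsilon}|\to\infty$.*
3. *There is $\kappa>0$ with the following property. Every point of $X\setminus\Sigma$, including those in $Z$, has a neighbourhood $P$, a holomorphic frame of $G|_P$, and holomorphic frames $e_\varepsilon$ of $E|_P$, in which the matrices of $h_\varepsilon$ and $H$ differ by $O(\varepsilon^\kappa)$ uniformly on $\widetilde P$.*

The general rate $\sqrt\varepsilon$ is optimal (Example 1). When $\Sigma\neq\emptyset$, part 1 goes beyond [De, Kl] even for $\pi=\mathrm{id}$.

**Theorem C.** *Assume $(*)$ in the smooth blow-up case. Then no component of $Z$ lies in $\Sigma$. Let $K\subset X\setminus\Sigma$ be compact; one may take $K=X$ if $G$ is locally free. Put $\rho_\varepsilon=(\operatorname{dist}_\omega(\cdot,Z)^2+\varepsilon)^{1/2}$. Define norms and derivatives using $\omega_\varepsilon$, $H$ and $A$. For $k\ge0$, $1\le p\le\infty$ and small $\varepsilon$, the following hold.*

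1. *On $\widetilde K$,*
$$|\nabla^k(A_\varepsilon-A)|\le C_k\,\varepsilon\,\rho_\varepsilon^{-k-1}\log(1+\rho_\varepsilon^2/\varepsilon).$$
*In particular, $|A_\varepsilon-A|\le C\sqrt\varepsilon$ and the curvature is uniformly bounded.*
2. *The norm $\|A_\varepsilon-A\|_{W^{k,p}(\widetilde K)}$ is $O(\varepsilon^{r/p-(k-1)/2})$ if $(k+1)p>2r$, and $O(\varepsilon|\log\varepsilon|^2)$ otherwise.*
3. *Suppose that at some $y\in Z\cap\operatorname{int}K$ the restriction of $F_A$ to $\mathcal N_y=(T_yZ)^\perp$ is nonzero. Then*
$$\|\nabla^k(A_\varepsilon-A)\|_{L^p(\widetilde K)}\ge C^{-1}\varepsilon^{r/p-(k-1)/2}.$$
*Hence $A_\varepsilon\to A$ in $W^{k,p}$ if and only if $k-1<2r/p$. No choice of gauge gives convergence in $C^1$.*

Under the hypothesis of part 3, convergence in $W^{k,2}$ therefore holds exactly for $k\le r$. The assertion of convergence in every Sobolev norm in [CT1] is thus too strong, and Theorem C is its sharp replacement. Example 3 gives an elementary counterexample that also covers norms defined by a fixed metric on $\widetilde X$.

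Our proofs use a priori estimates, so automorphisms of $G$ cause no obstruction. Several techniques are borrowed. Limits of normalised holomorphic maps come from [Do, DW], restriction to discs from [BS, CS], and truncation for equations with $L^1$ data from the scalar theory [BG]. The oscillation argument in Section 6 is Moser's.

## 2. Tools

Write $\Lambda_\varepsilon$ for contraction with $\omega_\varepsilon$, and $\Delta_\varepsilon=\Lambda_\varepsilon i\partial\bar\partial$. The subscript $0$ refers to $\omega$. Thus $\Lambda_\varepsilon iF_{h_\varepsilon}=c_\varepsilon$ and $\Lambda_0iF_H=c_0$, with $c_\varepsilon=c_0+O(\varepsilon)$. Constants $C$ are independent of $\varepsilon$, and all estimates are for sufficiently small $\varepsilon$.

### 2.1 Quoted results

We use the equivalence between polystability and the existence of an HE metric [Do, UY], and the following results.

**(R1) Removable singularities** [BS, Theorem 2], [Sh]. Let $S\subset X$ be closed, with Hausdorff measure $\mathcal H^{2n-4}(S)<\infty$. Sections of reflexive sheaves extend across $S$. An HE bundle on $X\setminus S$ with $L^2$ curvature extends to a reflexive sheaf whose local sections have locally bounded norm.

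If the Einstein constant is zero, every holomorphic section $f$ over $X\setminus S$ is therefore parallel. Indeed, $|f|^2$ is bounded and satisfies $\Delta_0|f|^2=|\nabla f|^2$. Since $S$ has zero capacity, $|f|^2$ is constant.

**(R2) Uhlenbeck compactness** [Na], [Ti, §3.1]. Consider HE metrics of fixed rank, with bounded Einstein constants and bounded total energy, for Kähler metrics converging in $C^\infty_{\rm loc}$ to a Kähler metric. Along a subsequence, the curvatures are locally uniformly bounded off a closed set of finite $\mathcal H^{2n-4}$-measure. The measure bound depends only on the dimension, rank and energy, because it comes from small-energy regularity on arbitrarily small balls. Near a point where the curvatures are uniformly bounded, a subsequence has holomorphic frames in which the metrics converge smoothly to a positive definite limit.

**(R3) Interior regularity** [BS, Proposition 1, and Schauder estimates]. Let $M$ be the matrix of an HE metric in a holomorphic frame on a ball, with $C^{-1}\le M\le C$ and bounded Einstein constant. Then all derivatives of $M$ are bounded on smaller balls. The bounds are uniform for Kähler metrics in a $C^\infty$-compact family.

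**(R4) Uniform Sobolev inequality** [GPSS, Theorem 2.1], [GT, §2.3]. There are $q>1$ and $C$ such that
$$\|u\|_{L^{2q}(\omega_\varepsilon)}\le C\|u\|_{W^{1,2}(\omega_\varepsilon)}\quad\text{on }\widetilde X.$$
The hypotheses hold because the classes $[\omega_\varepsilon]$ are bounded, the volumes are bounded below, and $C^{-1}\omega^n\le\omega_\varepsilon^n\le C\eta^n$.

**(R5) Slicing** [Sh]. If $S\subset\mathbb C^n$ has $\mathcal H^{2n-3}(S)=0$, some complex $2$-plane through $0$ meets $S$ in a set of $\mathcal H^1$-measure zero.

### 2.2 Basic estimates

Since $\omega_\varepsilon=(1-\varepsilon/\varepsilon_1)\omega+(\varepsilon/\varepsilon_1)\eta$, we have $\omega_\varepsilon\asymp\omega+\varepsilon\eta$. Hence
$$C^{-1}\varepsilon\le\phi_\varepsilon\le C,\qquad |\omega_\varepsilon-\omega|_\varepsilon\le C\phi_\varepsilon,\qquad \int\phi_\varepsilon\,\omega_\varepsilon^n=n\varepsilon\int\eta\wedge\omega_\varepsilon^{n-1}\le C\varepsilon. \tag{2.1}$$
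In particular $C^{-1}\varepsilon\le\tau_\varepsilon\le C\sqrt\varepsilon$. Since $\omega^{n-1}\le C\omega_\varepsilon^{n-1}$, every $1$-form $\xi$ satisfies
$$|\xi|_0^2\,\omega^n\le C|\xi|_\varepsilon^2\,\omega_\varepsilon^n. \tag{2.2}$$
For any curvature form $F$, the identity $(\Lambda_\varepsilon F)\omega_\varepsilon^n=nF\wedge\omega_\varepsilon^{n-1}$ and (2.1) give
$$\big|(\Lambda_\varepsilon iF-c_\varepsilon)\omega_\varepsilon^n-(\Lambda_0iF-c_0)\omega^n\big|\le C(1+|F|_\varepsilon)\,\phi_\varepsilon\,\omega_\varepsilon^n. \tag{2.3}$$

**Lemma 2.1.** *There is a finite $p_0\ge2$ with the following property. Let $\Omega_1\Subset\Omega_2\subset X$ be concentric coordinate balls or polydiscs. If $v\ge0$ is locally Lipschitz and $\Delta_\varepsilon v\ge-f$ weakly on $\widetilde\Omega_2$, then*
$$\sup_{\widetilde\Omega_1}v\le C\Big(\int_{\Omega_2}v\,\omega^n+\|f\|_{L^{p_0}(\widetilde\Omega_2,\omega_\varepsilon)}\Big).$$
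*The same holds for Kähler metrics on $\widetilde\Omega_2$ uniformly equivalent to $\omega_\varepsilon$.*

*Proof.* Cutoff functions pulled back from $X$ satisfy $|d\chi|_\varepsilon\le C|d\chi|_0$. Moser iteration using (R4), as in [HL, Theorem 4.1], therefore gives
$$\sup_{\widetilde\Omega_1}v\le C_\sigma\big(\|v\|_{L^\sigma(\widetilde\Omega_2,\omega_\varepsilon)}+\|f\|_{L^{p_0}}\big)$$
for $p_0>q/(q-1)$ and every $\sigma>0$.

Locally, $J=\omega^n/\eta^n$ is a positive smooth multiple of $|\det d\pi|^2$. So $J^{-\sigma/(1-\sigma)}$ is integrable for small $\sigma$. By Hölder's inequality,
$$\int v^\sigma\omega_\varepsilon^n\le C\int v^\sigma\eta^n\le C\Big(\int v\,\omega^n\Big)^\sigma\Big(\int J^{-\sigma/(1-\sigma)}\eta^n\Big)^{1-\sigma}.\qquad\square$$

We also need a standard identity (compare [UY, Si]). Let $k$ and $k'=ke^s$ be metrics on a holomorphic bundle. At a point, let $s_a$ be the eigenvalues of $s$, and let $\xi_{ab}$ be the entries of $\bar\partial s$ in a $k$-unitary eigenbasis. For a smooth function $f=\Phi'$, let $f[x,y]$ be its difference quotient. Put $\psi(x)=(e^x-1)/x>0$, with $\psi(0)=1$. Then
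$$i\partial\bar\partial\operatorname{tr}\Phi(s)+\operatorname{tr}\big(f(s)\,i(F_{k'}-F_k)\big)=\sum_{a,b}f[s_a,s_b]\,\psi(s_a-s_b)\,i\,\overline{\xi_{ab}}\wedge\xi_{ab}. \tag{2.4}$$
To verify this, apply $\bar\partial$ to $\partial\operatorname{tr}\Phi(s)=\operatorname{tr}(f(s)e^{-s}\partial_ke^s)$ and use
$$F_{k'}-F_k=\bar\partial(e^{-s}\partial_ke^s),\qquad(\bar\partial f(s))_{ab}=f[s_a,s_b]\xi_{ab},\qquad(e^{-s}\partial_ke^s)_{ba}=\psi(s_a-s_b)\overline{\xi_{ab}}.$$

## 3. Proof of Theorem A

Let $\mathcal F\subset E$ be saturated of rank $m$. The Plücker map $\sigma:\det\mathcal F\to\bigwedge^mE$ vanishes exactly where $\mathcal F$ is not a subbundle. For a fixed metric on $E$, the current $\frac i{2\pi}\partial\bar\partial\log|\sigma|^2$ represents $-c_1(\mathcal F)$ and is at least $-C\omega$, with $C$ independent of $\mathcal F$. Thus $C[\omega]-c_1(\mathcal F)$ contains a closed positive current. This has two consequences.

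(a) The degree of $\mathcal F$ against a fixed product of closed semipositive $(1,1)$-forms is bounded above.

(b) If $\deg_\omega\mathcal F$ is bounded below, the current has bounded mass. The integral class $c_1(\mathcal F)$ then lies in a finite subset of $H^2(X,\mathbb R)$.

The same statements hold for $\widetilde E$ on $(\widetilde X,\eta)$.

The map $\mathcal F\mapsto\widetilde{\mathcal F}$ is a bijection on saturated subsheaves, with inverse $\pi_*$. Moreover,
$$c_1(\widetilde{\mathcal F})=\pi^*c_1(\mathcal F)+[D_{\mathcal F}], \tag{3.1}$$
where $D_{\mathcal F}\ge0$ is the divisorial part of the zero scheme of $\pi^*\sigma$. This divisor is exceptional, so $d_{\mathcal F}(0)=\mu_\omega(E)-\mu_\omega(\mathcal F)$.

By (b), there is $g>0$ such that $\mu_\omega(\mathcal F)\le\mu_\omega(E)-g$ for all $\mathcal F\notin\mathfrak S$. Put $t=\varepsilon/\varepsilon_1$ and expand $((1-t)\omega+t\eta)^{n-1}$. By (a) on $\widetilde X$,
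$$\mu_{\omega_\varepsilon}(\widetilde{\mathcal F})\le(1-t)^{n-1}(\mu_\omega(E)-g)+Ct<\mu_{\omega_\varepsilon}(\widetilde E)$$
for small $\varepsilon$, uniformly in $\mathcal F\notin\mathfrak S$.

For $\mathcal F\in\mathfrak S$, there are finitely many classes $c_1(\mathcal F)$ by (b). By (3.1), $\deg_\eta\widetilde{\mathcal F}$ is then bounded below. Applying (b) on $\widetilde X$ gives finitely many classes $c_1(\widetilde{\mathcal F})$, hence finitely many polynomials $d_{\mathcal F}$. Their signs are constant on some interval $(0,\varepsilon_0)$. This proves the stability criterion and its analogue for semistability.

A semistable bundle is polystable exactly when every saturated subsheaf of the same slope is a direct summand. The bundles $E$ and $\widetilde E$ have the same endomorphisms, so $\widetilde{\mathcal F}$ is a summand exactly when $\mathcal F$ is. This gives $(*)$. $\square$

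From now on we assume $(*)$. Then $0\le\delta_\varepsilon\le C\varepsilon$.

## 4. Uniformly bounded holomorphic frames

In the orthogonal splitting, write $\bar\partial_E=\bar\partial_G+\beta_\varepsilon$, with $\beta_\varepsilon$ strictly block upper triangular. The Chern–Weil formulas for $\operatorname{ch}_2(\widetilde E)$ and for the degrees of the $\widetilde{\mathcal F}_i$ [Si, Lemma 3.2] give
$$\int|F_{h_\varepsilon}|_\varepsilon^2\,\omega_\varepsilon^n\le C,\qquad\int|\beta_\varepsilon|_\varepsilon^2\,\omega_\varepsilon^n\asymp\delta_\varepsilon. \tag{4.1}$$
Here the bundle norms use $h_\varepsilon$. By the Gauss–Codazzi equations, $F_{h_{\varepsilon,i}}$ is the $i$-th diagonal block of $F_{h_\varepsilon}$ plus terms quadratic in $\beta_\varepsilon$. Using (2.2), (2.3) and Cauchy–Schwarz, we obtain
$$\int_{X\setminus(Z\cup\Sigma)}|\Lambda_0iF_{h_{\varepsilon,i}}-c_0|\,\omega^n\le C\theta_\varepsilon,\qquad\theta_\varepsilon:=\tau_\varepsilon+\delta_\varepsilon. \tag{4.2}$$

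Fix a ball $B_0\Subset X\setminus(Z\cup\Sigma)$. Put $k_{\varepsilon,i}=\gamma_{\varepsilon,i}^2h_{\varepsilon,i}$, where the constants $\gamma_{\varepsilon,i}>0$ are determined by
$$\int_{B_0}\log\det(H_i^{-1}k_{\varepsilon,i})\,\omega^n=0. \tag{4.3}$$
Let $k_\varepsilon=\bigoplus k_{\varepsilon,i}$.

Near $x\in X\setminus\Sigma$, fix holomorphic frames of the $G_i$, and regard $H$ and $k_\varepsilon$ as matrices. Call a holomorphic frame $e$ of $E$ *adapted* if its $i$-th block lies in $\mathcal F_i$ and projects to $\gamma_{\varepsilon,i}$ times the fixed frame of $G_i$.

Let $M$ be the matrix of $h_\varepsilon$ in an adapted frame. Block Gram–Schmidt produces a frame $eU$, with $U$ block unipotent upper triangular, such that
$$U^*MU=k_\varepsilon,\qquad\bar\partial U=U\beta_\varepsilon. \tag{4.4}$$
Here $\beta_\varepsilon$ is written in the frame $eU$. Both $U$ and $k_\varepsilon$ are smooth functions of $M$. If $V$ is holomorphic and block unipotent upper triangular, then $eV$ is again adapted, and $U$ is replaced by $V^{-1}U$.

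**Proposition 4.1.** *We have $k_\varepsilon\to H$ in $C^\infty_{\rm loc}(X\setminus(Z\cup\Sigma))$. Each $x\in X\setminus\Sigma$ has a neighbourhood $P$ on which, for all small $\varepsilon$, there is an adapted frame with $C^{-1}\le M\le C$ on $\widetilde P$.*

The proof uses two lemmas. For a sequence $\varepsilon_j\to0$, we abbreviate the subscript $\varepsilon_j$ to $j$.

**Lemma 4.2.** *Suppose the $F_{h_j}$ are uniformly bounded near $x\in X\setminus Z$. Then $x\notin\Sigma$. Along a subsequence, there are holomorphic frames near $x$ in which both $h_j$ and the flag $(\mathcal F_i)$ converge smoothly, and $\beta_j\to0$ smoothly.*

*Proof.* Take frames as in (R2) on a ball about $x$. Fix $i$, and let $\sigma_j$ be the Plücker section of $\mathcal F_i$ in these frames. Using the Euclidean norm, put $T_j=i\partial\bar\partial\log|\sigma_j|^2$.

This closed positive current puts no mass on $\{\sigma_j=0\}$, which has codimension at least two. Off this set, its trace is the energy density of the map to the Grassmannian defined by $\mathcal F_i$. The differential of that map differs from the second fundamental form by a bounded connection term. Hence the trace measure of $T_j$ is at most $C(1+|\beta_j|^2)\,dV$.

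Closed positive $(1,1)$-currents of bounded mass have potentials bounded in $L^1$ on a smaller ball. After multiplying $\sigma_j$ by nowhere vanishing holomorphic functions, we may therefore assume that $\log|\sigma_j|^2$ is bounded in $L^1$. A subsequence of $\sigma_j$ then converges locally uniformly to some $\sigma\not\equiv0$.

By (4.1), $\beta_j\to0$ in $L^2$. So the distributional Laplacian of $\log|\sigma|^2$ is a bounded function. Thus $\log|\sigma|^2$ is locally bounded, and $\sigma$ has no zeros.

It follows that $\sigma_j(x)\ne0$ for large $j$. Applying this to every $i$ shows that $x\notin\Sigma$ and that the flags converge as holomorphic maps. Then $\beta_j$ converges smoothly, and its limit is zero. $\square$

**Lemma 4.2 proves Theorem B(2).**

Let $P_t\subset\mathbb C^n$ be the polydisc of radius $t$. For fixed $0<b<1$ and $b<t\le1$, define the shell
$$N_t=\{z\in\overline{P_t}:\max(|z_1|,|z_2|)\ge b\}.$$

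**Lemma 4.3.** *Let $b<t'<t$, and let $u$ be smooth near $N_t$. There is a holomorphic function $v$ on $P_t$ such that*
$$\sup_{N_{t'}}|u-v|\le C(n,t,t')\sup_{N_t}|\bar\partial u|.$$

*Proof.* Let $\mathsf C_a$ be the Cauchy integral over $|z_a|=t$ in the $a$-th variable, and put $v=\mathsf C_1\cdots\mathsf C_nu$. Let $z\in N_{t'}$. By symmetry we may assume $|z_1|\ge b$. At $z$,
$$u-v=\sum_{a=2}^n\mathsf C_2\cdots\mathsf C_{a-1}(1-\mathsf C_a)u+\mathsf C_2\cdots\mathsf C_n(1-\mathsf C_1)u .$$
By the Cauchy–Pompeiu formula, $|(1-\mathsf C_a)u|$ is bounded by $C\sup|\bar\partial u|$ on the corresponding disc. The discs occurring in the sum have first coordinate $z_1$. Those in the last term have second coordinate of modulus $t$. So all of them lie in $N_t$. The remaining Cauchy kernels are bounded because $|z_a|\le t'$. $\square$

*Proof of Proposition 4.1.* It suffices to prove both conclusions along a subsequence of any given sequence $\varepsilon_j\to0$. For the second conclusion, this reduction follows by contradiction, using shrinking neighbourhoods and increasing constants.

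By (R2) on $X\setminus Z$, we may assume that the curvatures are locally uniformly bounded off a closed set $S\supset Z\cup\Sigma$ with $\mathcal H^{2n-4}(S)<\infty$.

**Step 1: shells.** Every $x\in X$ is the centre of arbitrarily small coordinate polydiscs $P_1$ whose shell $N_1$ misses $S$, for some $b<1$. To see this, take the plane given by (R5) as the $(z_1,z_2)$-plane. On its intersection with $S$, the Lipschitz function $\max(|z_1|,|z_2|)$ omits almost every value. Thicken an omitted level set, using that $S$ is closed, and rescale the coordinates.

**Step 2: the limit off $S$.** Choose finitely many such polydiscs so that smaller polydiscs $P_t$, with $b<t<1$, cover $X$. Let $K_0\subset X\setminus S$ be the union of their shells.

Fix $i$. Let $f_j:(G_i,H_i)\to(G_i,h_{j,i})$ be the positive multiple of the identity with $\sup_{K_0}|f_j|=1$. We claim that $|f_j|$ is locally uniformly bounded on $X\setminus S$.

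Let $y\in P_t\setminus S$. The disc $\{|z_1|\le t\}\times\{(y_2,\dots,y_n)\}$ has its boundary in the interior of $N_1$. Since $\mathcal H^{2n-2}(S)=0$, almost every complex line through $y$ misses $S$ in the chart. So a slight tilt of this disc about $y$ misses $S$ and still has its boundary in the interior of $N_1$. The same holds for its small translates.

On these translates, Lemma 4.2 and Gauss–Codazzi bound the curvature of $h_{j,i}$. Hence $\log|f_j|^2+C|z|^2$ is subharmonic on each of them. The maximum principle proves the claim.

By Lemma 4.2 and a diagonal argument, $G_i|_{X\setminus S}$ has local holomorphic frames in which the $h_{j,i}$ converge smoothly. The transition matrices and their inverses are locally bounded, so they converge along a subsequence. They define a limit Hermitian holomorphic bundle $Q_i$ on $X\setminus S$. Since $\beta_j\to0$, this bundle is HE with constant $c_0$. It has $L^2$ curvature by (4.1).

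By the claim, a subsequence of $f_j$ converges to a nonzero holomorphic map $f:G_i\to Q_i$. By (R1), $f$ is parallel. Thus $f^*f$ is holomorphic and extends to an endomorphism of the stable sheaf $G_i^{**}$. It is therefore a positive scalar.

Consequently, suitable constant multiples of $h_{j,i}$ converge to $H_i$ smoothly on $X\setminus S$. For the moment, use these constants in place of (4.3) to define $k_j$ and adapted frames.

**Step 3: bounded frames on a shell.** Let $x\notin\Sigma$. Take a small polydisc about $x$ as in Step 1, disjoint from $\Sigma$, and any adapted frames on it. On $N_1$, the matrices $k_j^{\pm1}$ and $\beta_j$ are bounded.

Write $U=I+U_{(1)}+\dots+U_{(\ell-1)}$ by block superdiagonals. Suppose that $U_{(1)},\dots,U_{(d-1)}$ are uniformly bounded on a shell. By (4.4), so is $\bar\partial U_{(d)}$. Lemma 4.3 gives a holomorphic matrix $v$, supported on the $d$-th superdiagonal, with $U_{(d)}-v$ bounded on a smaller shell. Replacing $e$ by $e(I+v)$ replaces $U_{(d)}$ by $U_{(d)}-v$ and preserves the earlier superdiagonals.

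After $\ell-1$ steps we have adapted frames near some $\overline{P_t}$ for which $U$ is uniformly bounded on $N_t$. By (4.4), so are $M$ and $M^{-1}$.

**Step 4: filling in the shell.** Put $u=\log(\operatorname{tr}M+\operatorname{tr}M^{-1})\ge0$. This is the logarithm of the squared norm of a holomorphic section of a sum of copies of $\widetilde E$ and $\widetilde E^*$. Hence
$$i\partial\bar\partial u\ge-C|F_{h_j}|_j\,\omega_j,\qquad\Delta_ju\ge-|c_j|.$$
Almost every disc $\mathbb D=\{|z_1|\le t\}\times\{\mathrm{pt}\}$ in $\overline{P_t}$ misses $Z$, and its boundary lies in $N_t$. Green's formula with weight $t^2-|z_1|^2$ gives
$$\int_{\mathbb D}u\,i\,dz_1\wedge d\bar z_1\le C+C\int_{\mathbb D}|F_{h_j}|_j\,\omega_j .$$
Integrating over the remaining variables and using (4.1), we get
$$\int_{P_t}u\,\omega^n\le C+C\int|F_{h_j}|_j\,\omega_j\wedge\omega^{n-1}\le C+C\int|F_{h_j}|_j\,\omega_j^n\le C.$$
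Lemma 2.1 now bounds $u$ on $\widetilde P_{t/2}$. This is the required bound on $M^{\pm1}$.

By (R3) and (4.4), the $k_j$ are precompact in $C^\infty_{\rm loc}(X\setminus(Z\cup\Sigma))$. They converge to $H$ on a dense subset, hence on this whole open set. In particular, our temporary constants differ from those in (4.3) by factors tending to $1$. Rescaling the frames by these factors finishes the proof. $\square$

## 5. The rate of convergence

We use the following standard cutoff fact. If a function is bounded, is locally Lipschitz off $Z$, and has $d$ or $\bar\partial$ in $L^2(\omega)$ there, then that derivative is also its distributional derivative across $Z$.

**Lemma 5.1.** *For every open $\Omega\Subset X\setminus\Sigma$, we have $\int_\Omega|k_\varepsilon-H|\,\omega^n\le C\theta_\varepsilon$.*

*Proof.* Fix $i$. Enlarge $\Omega$ so that it is connected, has smooth boundary, contains $B_0$, and the only parallel endomorphisms of $G_i|_\Omega$ are scalars. The last condition can be met because, along a connected exhaustion of $X\setminus\Sigma$, the finite-dimensional spaces of parallel endomorphisms decrease and so stabilise. The elements of the limiting space extend to the simple sheaf $G_i^{**}$.

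Put $s=\log(H_i^{-1}k_{\varepsilon,i})$. By Proposition 4.1, $|s|\le C$ on $\Omega\setminus Z$. Let $m$ be a median of the eigenvalues of $s$, viewed as a function on $\Omega\times\{1,\dots,\operatorname{rk}G_i\}$. For $T>0$, put
$$f(x)=\tanh((x-m)/T).$$

Choose a smooth modification $Y\to\widetilde X$ on which the filtration becomes a filtration by subbundles. It is obtained by resolving the associated meromorphic section of the flag bundle. All the metrics $k_{\varepsilon',i}$ extend smoothly to the same quotient bundle on $Y$.

Apply (2.4) with $k=k_{\varepsilon',i}$ and $k'=k_{\varepsilon,i}$, wedge with $\omega^{n-1}$, and integrate over $Y$. The first term vanishes by Stokes' theorem. The second is at most $C(\theta_\varepsilon+\theta_{\varepsilon'})$ by (4.2), because $f(\log(k^{-1}k'))$ is self-adjoint for both metrics and has eigenvalues in $[-1,1]$.

The integrand on the right is nonnegative. Letting $\varepsilon'\to0$, Proposition 4.1 and Fatou's lemma give
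$$\int_\Omega\sum_{a,b}f[s_a,s_b]\,\psi(s_a-s_b)\,|\xi_{ab}|_0^2\,\omega^n\le C\theta_\varepsilon .$$
On $\Omega$ we have $\psi(s_a-s_b)\ge C^{-1}$ and $0\le f[s_a,s_b]\le1/T$. Since $f(s)$ is Hermitian, it follows that
$$\|\nabla_Af(s)\|_{L^2(\Omega)}^2\le C\theta_\varepsilon/T.$$

The Poincaré inequality gives a real number $y$ with $\|f(s)-yI\|_{L^2}^2\le C\theta_\varepsilon/T$. By the choice of $m$, the eigenvalues of $f(s)$ are nonpositive on at least half of the total measure, and nonnegative on at least half. Therefore $y^2\le C\theta_\varepsilon/T$, and so
$$\|f(s)\|_{W^{1,2}(\Omega)}^2\le C\theta_\varepsilon/T.$$
The Sobolev inequality for the fixed metric $\omega$ now yields
$$\operatorname{vol}\{x\in\Omega:|s-mI|_{\rm op}>T\}\le C(\theta_\varepsilon/T)^{n/(n-1)} .$$
Integrate in $T$, using the trivial volume bound for $T\le\theta_\varepsilon$. This gives $\|s-mI\|_{L^1(\Omega)}\le C\theta_\varepsilon$. Then (4.3) gives $|m|\le C\theta_\varepsilon$. Since $s$ is bounded, the lemma follows. $\square$

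**Lemma 5.2.** *After shrinking $P$, the frames in Proposition 4.1 can be chosen so that also*
$$\int_P|M-H|\,\omega^n\le C(\tau_\varepsilon+\sqrt{\delta_\varepsilon}).$$

*Proof.* Take $P$ to be a polydisc. The matrix $U$ is bounded. By (4.4), (4.1) and (2.2), $\|\bar\partial U\|_{L^2(P,\omega)}\le C\sqrt{\delta_\varepsilon}$.

Apply Hörmander's $L^2$ estimate on $P$ to the entries above the block diagonal. This gives a holomorphic block unipotent $V$ with $\|U-V\|_{L^2(P)}\le C\sqrt{\delta_\varepsilon}$. On a smaller polydisc, $V^{\pm1}$ are bounded.

In the frame $eV$, the matrices $M^{\pm1}$ remain bounded, and the new $U$ satisfies $\|U-I\|_{L^2}\le C\sqrt{\delta_\varepsilon}$. The result follows from (4.4) and Lemma 5.1. $\square$

*Proof of Theorem B(1) and B(3).* Use these frames, and put
$$w=M-H,\qquad s=\log(H^{-1}M),\qquad\Theta_\varepsilon=\Lambda_\varepsilon iF_H-c_\varepsilon .$$
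Then $|w|\asymp|s|$. Since $H$ is smooth on $P$, (2.3) gives $|\Theta_\varepsilon|\le C\phi_\varepsilon$.

Formula (2.4) with $f(x)=x$ gives
$$\tfrac12\Delta_\varepsilon|s|^2\ge\sum_a|\xi_{aa}|_\varepsilon^2-|s||\Theta_\varepsilon|.$$
The function $v=(|s|^2+\varepsilon^2)^{1/2}$ satisfies $|\bar\partial v|_\varepsilon^2\le\sum_a|\xi_{aa}|_\varepsilon^2$. Hence
$$\Delta_\varepsilon v\ge-|\Theta_\varepsilon|\ge-C\phi_\varepsilon. \tag{5.1}$$
By Lemmas 2.1 and 5.2, over a smaller polydisc,
$$\sup|w|\le C\big(\tau_\varepsilon+\sqrt{\delta_\varepsilon}+\|\phi_\varepsilon\|_{L^{p_0}(\widetilde P,\omega_\varepsilon)}\big). \tag{5.2}$$
By (2.1), this proves B(3) with $\kappa=1/p_0$.

The HE equation reads
$$\Delta_\varepsilon M+\Lambda_\varepsilon i(\bar\partial M\wedge M^{-1}\partial M)+c_\varepsilon M=0.$$
The same expression for $H$ equals $-H\Theta_\varepsilon$. Subtracting gives a linear system
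$$\Delta_\varepsilon w=\mathcal B(dw)+\mathcal C(w)-c_\varepsilon w+H\Theta_\varepsilon. \tag{5.3}$$
Here $\mathcal B$ is linear and $\mathcal C$ is quadratic in $(dM,dH)$. Each contains one contraction with $\omega_\varepsilon$ and has coefficients smooth in $M$ and $H$.

The isometry defining the canonical gauge has matrix $g=(H^{-1}k_\varepsilon)^{1/2}U^{-1}$. Thus, for a fixed smooth function $\Gamma$,
$$g=\Gamma(H,w),\qquad\Gamma(H,0)=I,\qquad(A_\varepsilon-A)^{0,1}=-(\bar\partial g)g^{-1}. \tag{5.4}$$
The $(1,0)$-part of $A_\varepsilon-A$ is minus the adjoint of the $(0,1)$-part.

Suppose now that $\overline P\cap Z=\emptyset$. Then $\phi_\varepsilon$ and $\Theta_\varepsilon$ are $O(\varepsilon)$ with all derivatives. By (R3), the coefficients of (5.3) are bounded with all derivatives. Interior estimates and (5.2) give $\|w\|_{C^k}\le C_k(\tau_\varepsilon+\sqrt{\delta_\varepsilon})$ on a smaller polydisc. By (5.4), B(1) follows. $\square$

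## 6. Proof of Theorem C

### 6.1 Geometry of the blow-up

For $\alpha\in H^2(X)$ and $1\le j<r$, we have $\pi^*\alpha\cdot\omega^{n-1-j}\cdot D^j=0$, because $n-j>\dim Z$. On the other hand, each component of $D$ has $\omega_\varepsilon$-volume comparable to $\varepsilon^{r-1}$. By (3.1), condition $(*)$ therefore forces $D_{\mathcal F}=0$ for all $\mathcal F\in\mathfrak S$. So no component of $Z$ lies in $\Sigma$, and $\delta_\varepsilon=O(\varepsilon^r)$.

Take local coordinates $(z',z'')\in\mathbb C^r\times\mathbb C^{n-r}$ with $Z=\{z'=0\}$. Up to permuting the entries of $z'$, the blow-up is covered by charts $z'=t(1,\nu)$ with $\nu$ bounded. Let $\omega_{FS}$ be the smooth extension of $i\partial\bar\partial\log|z'|^2$ from the complement of $D$. Then
$$\omega_\varepsilon\asymp\omega_{\rm euc}+\varepsilon\omega_{FS}\asymp|dt|^2+(|t|^2+\varepsilon)|d\nu|^2+|dz''|^2 . \tag{6.1}$$
Consequently
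$$\phi_\varepsilon\le C\varepsilon\rho_\varepsilon^{-2},\qquad\operatorname{vol}_{\omega_\varepsilon}\{\rho_\varepsilon\le R\}\le CR^{2r}. \tag{6.2}$$
Summing over dyadic values of $R$ gives $\tau_\varepsilon=O(\varepsilon)$ if $r\ge3$, and $\tau_\varepsilon=O(\varepsilon|\log\varepsilon|^{1/2})$ if $r=2$.

Theorem B(1) now gives C(1) away from $Z$. It remains to work near a point of $Z\setminus\Sigma$, using the frames and notation of Section 5.

**A barrier.** Put $b_\varepsilon=\log(1+|z'|^2/\varepsilon)$. Then
$$i\partial\bar\partial b_\varepsilon=\frac{\varepsilon\,i\partial\bar\partial|z'|^2+|z'|^4\omega_{FS}}{(|z'|^2+\varepsilon)^2}.$$
By (6.1), $\Delta_\varepsilon|z'|^2\ge C^{-1}$ and $\Lambda_\varepsilon\omega_{FS}\ge C^{-1}\rho_\varepsilon^{-2}$. Hence
$$\Delta_\varepsilon b_\varepsilon\ge C^{-1}\rho_\varepsilon^{-2}. \tag{6.3}$$

**Scaled charts.** At a point $x=(t_0,\nu_0,z_0'')$, put $R=\rho_\varepsilon(x)$ and use the chart
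$$\zeta\mapsto(t_0+R\zeta_1,\ \nu_0+\zeta',\ z_0''+R\zeta'')$$
on a ball of fixed small radius. In this chart, $\lambda$ and $(\pi-\pi(x))/R$ have uniformly bounded derivatives of every order. So do $R^{-2}\omega$, $R^{-2}F_H$ and $R^{-2}\omega_\varepsilon$. By (6.1), the last form is uniformly equivalent to the Euclidean metric.

Write $\|\cdot\|_k$ for $C^k$ norms in these charts, shrinking the ball when interior estimates are used. Expanding $\omega_\varepsilon=\omega+\varepsilon\lambda$ as in (2.3) gives
$$\|dH\|_k\le C_kR,\qquad\|R^2\Theta_\varepsilon\|_k\le C_k\varepsilon. \tag{6.4}$$

### 6.2 Upper bounds

Put $L(R)=\log(1+R^2/\varepsilon)$.

**Step 1: a first estimate.** By (5.1), (6.2) and (6.3), the function $v+C\varepsilon b_\varepsilon$ is nonnegative and subharmonic. Lemmas 2.1 and 5.2 give $|w|\le C\varepsilon|\log\varepsilon|$.

By (R3), $\|M\|_k\le C_k$. Interior estimates for $R^2$ times (5.3) then give
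$$\|w\|_k\le C_k\varepsilon|\log\varepsilon|. \tag{6.5}$$
Since $R\ge\sqrt\varepsilon$, it follows that $\|dM\|_k\le C_kR$. Substituting back into (5.3), we find
$$\|R^2\Delta_\varepsilon w\|_k\le C_k\varepsilon(1+R|\log\varepsilon|)\le C_k\varepsilon\qquad\text{when }R\le C\varepsilon^{1/4}. \tag{6.6}$$

**Step 2: a weak Harnack inequality.** Let $B_R$ be a coordinate ball centred on $Z$, of radius $R\ge\sqrt\varepsilon$. Suppose that $u\ge0$ is smooth and $\Delta_\varepsilon u\le0$ on $\widetilde B_R$. Suppose also that $u\ge1$ on at least half of the Euclidean volume of $B_{R/2}$. We claim that $u\ge\vartheta$ on $\widetilde B_{R/4}$, for a uniform $\vartheta\in(0,1)$.

Dilate to $R=1$. The rescaled metric is uniformly equivalent to $\omega_{\rm euc}+(\varepsilon/R^2)\omega_{FS}$, so Lemma 2.1 applies with uniform constants. By adding an arbitrarily small constant, we may assume $u>0$.

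Test the inequality $\Delta(-\log u)\ge|\partial\log u|^2$ against the square of a cutoff function. This bounds the energy of $\log u$ on $\widetilde B_{1/2}$. By (2.2), its Euclidean energy is bounded too.

The subharmonic function $\max(-\log u,0)$ vanishes on half of $B_{1/2}$. The Euclidean Poincaré inequality therefore bounds its $L^1$ norm, and Lemma 2.1 bounds it on $\widetilde B_{1/4}$. This proves the claim.

**Step 3: oscillation.** Let $f$ be the real or imaginary part of an entry of $w$. Let $\operatorname{osc}(R)$ be its oscillation on $\widetilde B_R$, where $\sqrt\varepsilon\le R\le\varepsilon^{1/4}$. By (6.6) and (6.3), the functions
$$f-\inf f+C\varepsilon(L(R)-b_\varepsilon),\qquad\sup f-f+C\varepsilon(L(R)-b_\varepsilon)$$
are nonnegative and superharmonic on $\widetilde B_R$. One of them is at least $\operatorname{osc}(R)/2$ on half of $B_{R/2}$. Step 2 gives
$$\operatorname{osc}(R/4)\le(1-\vartheta/2)\operatorname{osc}(R)+C\varepsilon L(R).$$
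For $R\ge\varepsilon^{1/4}/4$ we have $L(R)\asymp|\log\varepsilon|$, so (6.5) already gives $\operatorname{osc}(R)\le C\varepsilon L(R)$. Also $L(4^jR)\le C(1+j)L(R)$ for $R\ge\sqrt\varepsilon$. Iterating,
$$\operatorname{osc}(R)\le C\varepsilon\sum_{j\ge0}(1-\vartheta/2)^jL(4^jR)\le C\varepsilon L(R). \tag{6.7}$$

**Step 4: derivatives.** The scaled chart at $x$ lies in some $\widetilde B_{CR}$, where $R=\rho_\varepsilon(x)$. If $R\le\varepsilon^{1/4}$, apply scalar interior estimates to $w-w(x)$, using (6.6) and (6.7). Otherwise use (6.5). In both cases,
$$\|dw\|_k\le C_k\varepsilon L(R).$$
By (5.4) and (6.4),
$$\|A_\varepsilon-A\|_k\le C_k(\|dw\|_k+R\|w\|_k)\le C_k\varepsilon L(R).$$
Scaling back proves C(1).

For $p<\infty$, part 1 and (6.2) give
$$\|A_\varepsilon-A\|_{W^{k,p}}^p\le C\varepsilon^p\sum_{R=2^j\sqrt\varepsilon\le C,\ j\ge0}R^{2r-(k+1)p}L(R)^p .$$
If $(k+1)p>2r$, the sum is bounded by a constant times its first term. Otherwise it is $O(|\log\varepsilon|^{p+1})$. This proves C(2) for finite $p$. The case $p=\infty$ follows directly from part 1.

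### 6.3 Lower bounds

Write a point of $D$ as $(y,[\xi])$, with $\xi\in\mathcal N_y$ a unit vector. At this point let $\mathcal V=\ker d\pi$, and let $\mathcal W$ be its $\eta$-orthogonal complement. These spaces are orthogonal for every $\omega_\varepsilon$. So every $(1,1)$-form $\alpha$ satisfies
$$\Lambda_\varepsilon\alpha=\varepsilon^{-1}\operatorname{tr}_\lambda(\alpha|_{\mathcal V})+\operatorname{tr}_{\omega_\varepsilon}(\alpha|_{\mathcal W}). \tag{6.8}$$
The map $d\pi$ identifies $\mathcal W$ with $T_yZ\oplus\mathbb C\xi$. Since $\Lambda_0iF_A=c_0$, we obtain
$$\Theta_\varepsilon(y,[\xi])\longrightarrow-\operatorname{tr}_\omega\big(iF_A|_{\mathcal N_y\cap\xi^\perp}\big), \tag{6.9}$$
uniformly for $y$ in compact subsets of $Z\setminus\Sigma$.

This limit vanishes for all $\xi$ only if $F_A|_{\mathcal N_y}=0$. Indeed, summing over an orthonormal basis shows that $(r-1)$ times the trace over $\mathcal N_y$ is zero. The trace over every line in $\mathcal N_y$ is then zero as well.

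In any gauge, $\Lambda_\varepsilon i(F_{A_\varepsilon}-F_A)=-\Theta_\varepsilon$. Under the hypothesis of C(3), the curvatures therefore cannot converge uniformly. So no gauge gives $C^1$ convergence.

Now put $a_\varepsilon=A_\varepsilon-A$ in the canonical gauge. Choose a small closed ball $Z_0$ in $Z\cap\operatorname{int}K$ on which $F_A|_{\mathcal N}$ is nowhere zero. If $\dim Z=0$, this is a point. Fix $k$.

**Claim.** *There is $T\ge1$ such that, for all small $\varepsilon$ and all $y\in Z_0$,*
$$\sup_{\pi^{-1}B(y,T\sqrt\varepsilon)}|\nabla^ka_\varepsilon|\ge T^{-1}\varepsilon^{(1-k)/2}.$$

Suppose not. Then the inequality fails along sequences $T_j\to\infty$, $\varepsilon_j\to0$ and $y_j\to y$, which we can choose with $T_j\sqrt{\varepsilon_j}\to0$.

Lift the dilations $z\mapsto y_j+\sqrt{\varepsilon_j}\,z$ to maps $\iota_j$ from growing subsets of $\widehat X=\mathrm{Bl}_0\mathbb C^r\times\mathbb C^{n-r}$ into $\widetilde X$. The metrics $\varepsilon_j^{-1}\iota_j^*\omega_j$ converge locally smoothly to a complete Kähler metric. It is the sum of the pullbacks of the constant form $\omega(y)$ and of $\lambda|_{\pi^{-1}(y)}$. The connection matrices of $\iota_j^*A$ tend to zero.

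By part 1, a subsequence of $\hat a_j=\varepsilon_j^{-1}\iota_j^*a_j$ converges locally smoothly to a matrix-valued $1$-form $\hat a$. It is bounded and tends to zero as $|z'|\to\infty$. Failure of the claim gives $\nabla^k\hat a=0$.

Along any complete geodesic, the components of $\hat a$ in a parallel frame are then bounded polynomials, hence constant. So $\hat a$ is parallel, and its decay forces $\hat a=0$. The equation
$$-\Theta_\varepsilon=\Lambda_\varepsilon i(d_Aa_\varepsilon+a_\varepsilon\wedge a_\varepsilon)$$
now shows that $\iota_j^*\Theta_j\to0$ locally uniformly. This contradicts (6.9) and proves the claim.

Part 1 also gives $|\nabla^{k+1}a_\varepsilon|\le C\varepsilon^{-k/2}$. So for each $y\in Z_0$, half of the claimed lower bound persists on a nearby $\omega_\varepsilon$-ball of radius $C^{-1}\sqrt\varepsilon$. By the scaled charts, this ball has volume at least $C^{-1}\varepsilon^n$. Varying $y$, we can choose at least $C^{-1}\varepsilon^{-(n-r)}$ disjoint such balls.

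Thus $|\nabla^ka_\varepsilon|\ge C^{-1}\varepsilon^{(1-k)/2}$ on a set of volume at least $C^{-1}\varepsilon^r$. This proves C(3). $\square$

## 7. Examples

**Example 1: the rate $\sqrt\varepsilon$ in Theorem B is optimal.** Take $X=\mathbb P^1\times\mathbb P^1$, $\pi=\mathrm{id}$, $[\omega]=(1,1)$ and $\mathcal L=\mathcal O(1,-1)$. Since $H^1(\mathcal L^2)\ne0$, there is a nonsplit extension
$$0\to\mathcal L\to E\to\mathcal L^{-1}\to0.$$
Here $\mathfrak S=\{\mathcal L\}$. If $c_1(\mathcal L)\cdot[\lambda]<0$, then $(*)$ holds and $\delta_\varepsilon\asymp\varepsilon$. By (4.1), the off-diagonal part of $A_\varepsilon-A$ has $L^2$ norm comparable to $\sqrt\varepsilon$.

**Example 2: a singular graded sheaf and a centre of codimension two.** Since $H^2(\mathcal L^2)=0$, the Serre construction gives, for a point $x$ of $\mathbb P^1\times\mathbb P^1$, a locally free extension
$$0\to\mathcal L\to E_0\to\mathcal L^{-1}\otimes\mathcal I_x\to0.$$
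Let $E$ be its pullback to $(\mathbb P^1)^3$, with $[\omega]=(1,1,1)$. Then $\mathfrak S=\{\mathcal L\}$ and $\Sigma=\{x\}\times\mathbb P^1$.

Blow up a line $Z$ in the first factor direction; it may meet $\Sigma$. Then $d_{\mathcal L}=(\mathcal L\cdot Z)\varepsilon^2=\varepsilon^2$. So $\widetilde E$ is stable for small $\varepsilon$, and Theorems B and C apply.

**Example 3: convergence in all Sobolev norms fails.** This argument uses neither Theorem B nor Theorem C. Take $E=\mathcal O(1)$ on $\mathbb P^n$, with $\omega=iF_A$ the Fubini–Study form. Blow up any submanifold of codimension $r\ge2$. For $r\ge3$, all hypotheses of [CT1] hold.

The curvature $\alpha_\varepsilon=iF_{h_\varepsilon}$ is gauge independent and satisfies $\Lambda_\varepsilon\alpha_\varepsilon=c_\varepsilon\to n$. On a fibre $\mathbb P^{r-1}$ of $D\to Z$ the bundle is trivial, so $\int\alpha_\varepsilon\wedge\lambda^{r-2}=0$ over that fibre. Hence $\operatorname{tr}_\lambda(\alpha_\varepsilon|_{\mathcal V})$ vanishes at some point of it. At that point, (6.8) gives
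$$c_\varepsilon=\operatorname{tr}_{\omega_\varepsilon}(\alpha_\varepsilon|_{\mathcal W}).$$
If $\alpha_\varepsilon$ converged uniformly to $\pi^*\omega$ with respect to $\eta$, the right side would tend to $\dim\mathcal W=n-r+1<n$, a contradiction. Since $|\cdot|_\eta\le C|\cdot|_\varepsilon$ on forms, uniform convergence with respect to $\omega_\varepsilon$ fails too.

For large $k$, convergence of connections in $W^{k,2}$ implies uniform convergence of their curvatures. For $\omega_\varepsilon$, the required embedding is uniform by iterating (R4). Thus $W^{k,2}$ convergence fails for large $k$, in every gauge and for either choice of metric.
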